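# Audited quantum turnstiles: full counting statistics beyond the coherence time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum turnstile measures the full counting statistics (FCS) of charge transfer until its ancilla decoheres or noise erases the conservation law. At an error rate $p$ per operation, both happen after a time of order $1/p$. We give a protocol that has neither limit. Small counters on every bond, local repairs, and a sparsely updated classical ledger convert arbitrary local stochastic noise, on system and apparatus alike, into local charge-conserving errors of rate $O(p\log^2(1/p))$. The protocol runs on a line, treats the gates as black boxes, and discards no runs. It needs $O(\log(1/p))$ ancillas per site, independent of system size and time. Every run returns an exact sample of the charge transferred by the resulting conserving dynamics. For U(1)-symmetric random circuits, the measured FCS is within $O(pt\log^2(1/p))$ of the noiseless one in Wasserstein distance, which is sharp up to the logarithms.

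---

*Introduction.*—Two many-body systems can carry the same average current and have very different current fluctuations. The FCS, the distribution of the charge $Q$ that crosses a cut in time $t$ [1], therefore distinguishes regimes that linear response cannot. It has been measured in cold atoms and superconducting qubits [2–4]. Its universal features emerge at late times, which are hard to reach in classical calculations [5] and, because of noise, in experiments.

Samajdar, McCulloch, Khemani, Vasseur, and Gopalakrishnan [6] removed one source of fragility. Their turnstile is an ancilla qubit whose phase advances whenever a particle crosses the cut, so it ignores particles lost far away. Three limitations remain. First, the ancilla must stay coherent for the whole run, and its coupling gates are assumed perfect. Extending its reach by error correction was left open. Second, noise of strength $\gamma$ on the system still breaks the conservation law. For $t\gg1/\gamma$, Ref. [6] finds that the mean transfer saturates and the variance grows linearly, so the signal reflects the noise rather than hydrodynamics. Third, each run yields only one bit, at one counting field.

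Other tools help in part. Multiqubit counters record an integer in one shot when there is no noise [7]. Particle-number checks [8] and Gauss-law codes [9–12] detect or correct errors that violate a conservation law. However, postselection has exponential cost, and a code of fixed distance fails at a fixed rate. Full fault tolerance is possible on a line [13,14], but the overhead of these constructions grows with the size of the computation. They also require encoded versions of known gates.

Here we show that the conservation law alone can be protected for unlimited times at fixed overhead, with every quantum component noisy. The local part of our protocol builds on Refs. [6,7,9]. The main new ingredient is an *audit*, which lets a classical controller restore the charge locally after an error of any size while measuring only a fraction $O(p)$ of the system. To our knowledge, no earlier FCS protocol or Gauss-law scheme has such a guarantee.

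*Protocol.*—Consider $N$ qubits with occupations $n_x\in\{0,1\}$, evolving under $t$ brickwork layers. Each gate is a two-qubit channel whose Kraus operators conserve the charge of the pair. It may be unknown and is used once. On the bond between sites $x$ and $x+1$, define the height $h_x=n_1+\dots+n_x$. The charge transferred across bond $c$ is $Q=h_c(0)-h_c(t)$.

A classical controller chooses the initial occupations, at random if desired. This covers the Néel state and all the mixed domain-wall states of Ref. [6]. Unknown coherent inputs are treated in Sec. SV of the Supplemental Material.

The idea is to store the heights as well as the occupations. A lost particle then appears as a local mismatch, and the neighboring heights say how much charge to put back. Finite counters cannot survive arbitrarily large clusters of errors. For those rare events, the controller keeps a coarse record of the heights, updated by a rule that conserves charge whatever the measurements return.

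To make this precise, fix an integer $k\ge1$ and set

$$
r=4k\,8^{k+3},\qquad T=\lceil p^{-1/2}\rceil,\qquad \ell=24rT. \tag{1}
$$

Let $M=2^b$ be the smallest power of two above $4\ell$. For simplicity, $N$ and $c$ are multiples of $\ell$. Each site $x$ carries a $b$-qubit counter $E_x$, initialized to $h_x \bmod M$. To apply a gate on bond $x$, we subtract $n_x$ from $E_x$, apply the gate, and add $n_x$ back. This turnstile gate preserves the Gauss laws, or *checks*,

$$
E_x-E_{x-1}\equiv n_x \pmod M, \tag{2}
$$

so measuring them does not disturb an error-free state.

We call a basis state of a set of sites a *string*. It is *valid* if it satisfies all checks within that set. The distance between two strings is the number of sites where they differ.

A *repair* acts on an interval whose two end heights are supplied by the controller, in place of the corresponding counters. It has two passes. The first divides the interval into windows of $2r$ sites. The second uses windows shifted by $r$, omitting the two half-windows at the ends. In each window we measure the checks that involve only its sites and the supplied heights. If one fails, the window is *flagged*: we read all its sites and write back a nearest valid string. Every layer of gates is followed by a repair of the whole chain, with end heights $0$ and the known total charge.

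The bonds $j\ell$ are *anchors*, and block $j$ consists of sites $j\ell+1,\dots,(j+1)\ell$. The controller keeps a *ledger* of integers $H_j$, initially $h_{j\ell}$, and assigns block $j$ the charge $q_j=H_{j+1}-H_j$. After every $T$ layers, and after the last layer, it performs an audit:

1. **Read.** Read the $2r$ sites centered on each interior anchor and write back a nearest valid string. Define $\delta_j\in(-M/2,M/2]$ so that the anchor's counter in this string is $H_j+\delta_j \bmod M$. At the ends of the chain, $\delta_j=0$.

2. **Update.** With $[z]_+=\max(z,0)$, block $j$ *passes* if
$$
[\delta_j]_++[-\delta_{j+1}]_+\le q_j,\qquad [-\delta_j]_++[\delta_{j+1}]_+\le \ell-q_j. \tag{3}
$$
Add $\delta_j$ to $H_j$ if both adjacent blocks pass. Otherwise leave $H_j$ unchanged.

3. **Test.** Repair each block separately $3k+2$ times, with end heights taken from the updated ledger.

4. **Close.** If fewer than $k+1$ of these repairs were free of flags, overwrite the block with a fixed valid string that has these end heights. In either case, set the anchor counters to the ledger values.

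The output is the initial minus the final ledger entry at $c$.

Equation (3) says that a block cannot export more particles, or more holes, than it had. It gives no credit for imports, so it remains true if either $\delta$ is replaced by zero. A block that fails keeps both of its entries. Hence, *for any errors whatsoever*,

$$
0\le q_j\le\ell,\qquad \textstyle\sum_j q_j\ \text{is constant}. \tag{4}
$$

In particular, rejecting one reading never forces the rejection of another.

*Adding noise.*—We use local stochastic noise [15]. A random set of locations is faulty, and any $n$ specified locations are all faulty with probability at most $p^n$. Locations include all gates, waits, preparations, and measurements, on both system and apparatus. Faulty locations undergo arbitrary operations, which may share an environment. The classical controller is reliable and its processing time is neglected. The depolarizing noise of Ref. [6] and dephasing of the ancillas are special cases.

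A *conserving fault* on a set $B$ of sites is an operation on those sites and an environment that preserves the heights at both ends of every maximal interval of $B$. It may depend on those heights. Examples are dephasing, spurious hopping inside an interval, and a voltage pulse $e^{i\theta h_x}$ across one of its bonds.

We count time in *rounds*. A round is a layer with its repair, steps 1 and 2 of an audit, one repair in step 3, or step 4. The initial preparation is round 0. There are $O(t)$ rounds.

**Theorem.** *Fix an integer $a\ge1$ and set $k=a+3$. There are constants $C$ and $p_0>0$, depending only on $a$, such that the following holds for $p\le p_0$, all $N$ and $t$, and all gates. The protocol uses at most $C\log(1/p)$ ancillas per site and depth $Ct\log(1/p)$. Its output is distributed exactly as the charge transfer in the original $N$-qubit circuit, modified in two ways.*

*(i) At each audit, the occupations and heights of the $2r$ sites around each interior anchor are measured. Over $T$ layers, this affects a fraction at most $p/12$ of the spacetime points.*

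*(ii) In each round $s$, the operations on a set of sites $B_s$ are replaced by a conserving fault. The sets $B_s$ depend only on the error locations. If $w(x,s)$ is the length of the interval of $B_s$ containing $x$, or zero if there is none, then for all $x$ and $s$*

$$
\mathbb E\,[w(x,s)^a]\le\epsilon\equiv C\,p\log^2(1/p). \tag{5}
$$

*The same statement holds jointly for the ledger entries at all anchors and audits.*

The proof is in Secs. SI–SIII. Clusters of at most $k$ errors are removed by repairs within a bounded spacetime region. Larger clusters spoil a few blocks until the next audit, but are rare enough to contribute little to Eq. (5). The audit restores a block regardless of its history, so damage does not accumulate.

Thus a site lies in a faulty region with probability at most $\epsilon$, however late the time, and charge is never created or destroyed. Each run gives an integer sample. The cumulative distribution of the output can therefore be estimated to accuracy $\zeta$ with $O(\zeta^{-2})$ runs at any $t$. At short times, a light-cone argument (Sec. SIII) shows that the output is within $O(\epsilon t^2)$ of the noiseless FCS in total variation, for every circuit and every $N$.

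*Application to random circuits.*—We next compare the output with the noiseless FCS at later times. Take independent Haar-random U(1)-symmetric gates and noise that is independent of them. Averaged over gates, the noiseless circuit is a discrete-time symmetric exclusion process [16]. Let $Q_0$ be its charge transfer. In Sec. SIV we prove that, for every initial distribution of occupations and all $t$,

$$
W_1(Q,Q_0)\le C'\epsilon\,t. \tag{6}
$$

Here $W_1$ is the minimum of $\mathbb E|Q-Q_0|$ over couplings, and $C'$ is a constant.

For the exclusion process, the width of the distribution grows as $t^{1/4}$ and the mean transfer from a domain wall grows as $t^{1/2}$ [16,17]. Up to logarithms, Eq. (6) therefore resolves the noiseless distribution for $t\ll p^{-4/3}$ and its mean for $t\ll p^{-2}$. Both ranges extend parametrically beyond the time $1/p$ at which the single turnstile fails, and both hold for worst-case noise.

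The dependence on $pt$ cannot be improved. Noise that occasionally pushes a particle to the right conserves charge and drives a real current. In Sec. SIV we give an example in which it shifts the mean by at least $p(t-1)/4$. Any protocol that faithfully reports the charge transferred by black-box conserving gates must report that shift.

*Discussion and outlook.*—Protecting a conservation law requires no overhead that grows with system size or time. With audits, the charge transfer of a conserving dynamics can be sampled long after every physical qubit would have decohered.

The result has limits. Errors that conserve charge remain, so integrability, and with it the anomalous FCS of the Heisenberg chain, is not protected. The constants are very large, and we make no claim about present hardware. The noise model excludes coherent errors and amplitude damping unless they are first twirled into stochastic form. We also do not address the tensor-network applications of Ref. [6].

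For noise without directional bias, hydrodynamics suggests that the measured FCS of a diffusive system keeps its universal form at all times, with transport coefficients shifted by $O(\epsilon)$. We have not proved this. Extending the audit to higher dimensions and to non-Abelian charges is another open problem.

## References

[1] L. S. Levitov, H. Lee, and G. B. Lesovik, J. Math. Phys. **37**, 4845 (1996).
[2] D. Wei *et al.*, Science **376**, 716 (2022).
[3] E. Rosenberg *et al.*, Science **384**, 48 (2024).
[4] J. F. Wienand *et al.*, Nat. Phys. **20**, 1732 (2024).
[5] H. K. Yadalam and M. T. Mitchison, arXiv:2603.28894.
[6] R. Samajdar, E. McCulloch, V. Khemani, R. Vasseur, and S. Gopalakrishnan, Phys. Rev. Lett. **133**, 240403 (2024); arXiv:2305.15464.
[7] G. B. Lesovik, M. V. Suslov, and G. Blatter, Phys. Rev. A **82**, 012316 (2010).
[8] M. Streif *et al.*, arXiv:2011.06873; K. Tsubouchi *et al.*, arXiv:2503.13114.
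[9] A. Rajput, A. Roggero, and N. Wiebe, npj Quantum Inf. **9**, 41 (2023).
[10] M. M. Wauters *et al.*, arXiv:2405.18504; T. Schmale and H. Weimer, arXiv:2404.16454.
[11] B. Pato and N. Klco, arXiv:2602.22121.
[12] N. S. Modi *et al.*, arXiv:2608.00165.
[13] D. Gottesman, arXiv:quant-ph/9903099.
[14] C. Gidney and T. Bergamaschi, arXiv:2502.16132.
[15] D. Gottesman, arXiv:1310.2984.
[16] E. McCulloch, J. De Nardis, S. Gopalakrishnan, and R. Vasseur, Phys. Rev. Lett. **131**, 210402 (2023).
[17] B. Derrida and A. Gerschenfeld, J. Stat. Phys. **136**, 1 (2009).
[18] S. A. Cuccaro *et al.*, arXiv:quant-ph/0410184.
[19] P. W. Shor, arXiv:quant-ph/9605011.
[20] P. Gács, J. Comput. Syst. Sci. **32**, 15 (1986).
[21] T. M. Liggett, *Interacting Particle Systems* (Springer, 1985).

---

# Supplemental Material

Throughout, $C$ denotes constants that depend only on $a$. Repeating checks to outvote errors and analyzing sparse bursts of errors are standard ideas in fault tolerance [19,20].

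## SI. LOCAL REPAIR

Every round consists of *gadgets* on one or two neighboring sites: a turnstile gate, a check, reading a site, writing a site, or waiting. A site that is not read waits during the same time slots. We use $O(b)$ work qubits per site, reset before each use. Interleaving registers by swaps and using a ripple-carry adder [18] gives each gadget depth $O(b)$ on a line, and hence $O(b^2)$ locations. Since $b=O(\log(1/p))$, this gives the resource bounds.

From now on, a *fault* is a faulty gadget, assigned to its leftmost site. It may do anything to its sites and its reported outcome. Any $n$ specified gadgets are all faulty with probability at most $\eta^n$, where $\eta=Cpb^2$.

Fix the set of faults. A *path* is a sequence of strings and measurement records allowed by the gadgets, where faults may output anything. At every time, the state of the device is supported on endpoints of paths. The statements in Secs. SI and SII hold for every path.

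To each path we attach a *reference* $g$, an integer height function with $g_0=0$ and $g_x-g_{x-1}\in\{0,1\}$. Site $x$ is *damaged* if

$$
(n_x,E_x)\ne(g_x-g_{x-1},\ g_x\bmod M).
$$

The reference *adopts* a string on an interval by changing to agree with it there. Suppose the interval has fewer than $M$ sites and the new string satisfies all checks involving it, with $g$ used outside. Then adoption preserves the integer heights at its ends. Indeed, the checks fix the interval's charge modulo $M$, and that charge lies between zero and the length.

Initially $g=h(0)$. It evolves by five rules.

- **R1.** At a fault-free gate on two undamaged sites, $g$ makes the same move as the string. Other gates leave $g$ unchanged.
- **R2.** After the repair that follows a layer, $g$ adopts the string on each maximal run of fewer than $r$ damaged sites, provided all checks involving that run hold.
- **R3.** In audit step 1, consider the maximal run containing the anchor site on which the decoded string disagrees with $g$. If it has fewer than $r$ sites, $g$ adopts the decoded string there. Such a run lies strictly inside the window.
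- **R4.** After step 2, in each block whose end heights disagree with the ledger, $g$ is replaced by any height function that agrees with it. Equation (4) makes this possible.
- **R5.** In steps 3 and 4, $g$ adopts a block's string whenever it is valid at the end of a round. If the block is overwritten, $g$ adopts the intended string.

**Lemma 1.** *(a) A gate layer, a repair pass, or a reading or closing step containing $f$ faults takes $D$ damaged sites to at most $2(D+2f)$. New damage and flagged windows lie within $2r$ sites of earlier damage or faults.*

*(b) If fewer than $r$ sites are damaged before the second pass of a fault-free repair, the string is valid after that pass.*

*Proof.* (a) After a gate layer, damage is confined to pairs that contained damage or a fault. In a repair pass, a window can be flagged only if it contains damage or a fault. Suppose its recorded string is at distance $d$ from the reference. The reference is itself valid, so a nearest valid string is within $d$ of the recorded string and within $2d$ of the reference. Each fault affects at most two sites, which gives the bound. The reading step is identical. The closing step adds damage only at faults. Adoption does not increase the damage.

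(b) After the first pass, only checks at the seams between its windows can fail. Thus the string $\sigma$ in a second-pass window is valid on each half. Let $\hat\sigma$ be the nearest valid string that is written back. The two differ at fewer than $r$ sites, so they agree at some site $y$ in the left half.

Suppose they differ at the first site. Taking $\sigma$ up to $y$ and $\hat\sigma$ after $y$ would give a valid string strictly closer to $\sigma$, a contradiction. The same argument applies at the last site. The second pass therefore fixes the central check and leaves the checks at the window's edges intact. ∎

A round has at most three stages of the kind in part (a). Starting without damage, $k+3$ rounds containing at most $k$ faults therefore produce at most

$$
2k\,8^{k+3}<r \tag{S1}
$$

damaged sites at any stage. In this situation, a fault-free round containing a repair removes all damage, by part (b) and rule R2 or R5. We call such a round *clean*.

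## SII. CONFINEMENT OF DAMAGE

A *period* consists of the layers since the previous audit and the audit that follows them. Period 0 is the initial preparation. At the start of each later period, $g$ agrees with the ledger at all anchors.

**Lemma 2.** *Let $g^0$ be the reference at the start of a period. Until the ledger update,*

$$
g^0_{x-\ell/2}\le g_x\le g^0_{x+\ell/2}, \tag{S2}
$$

*with indices truncated at the ends of the chain. The same bounds hold for the hole height $x-g_x$. The changes in $g$ at the anchors have magnitude at most $\ell/2$ and satisfy Eq. (3).*

*Proof.* Both $g_x$ and $x-g_x$ are nondecreasing in $x$. Rules R1–R3 change them only inside intervals of at most $r$ sites, keeping the end values fixed. Each round therefore widens the bounds by at most $2r$ sites, and $2r(T+1)\le\ell/2$. This proves Eq. (S2) and the bound on the changes.

Let $y$ be the midpoint of block $j$, and let $\delta_j,\delta_{j+1}$ be the changes in $g$ at its ends. Equation (S2) gives

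$$
[\delta_j]_+\le g^0_y-H_j,\qquad [-\delta_{j+1}]_+\le H_{j+1}-g^0_y .
$$

Their sum is the first inequality in Eq. (3). The same argument for holes gives the second. ∎

A *burst* is a set of $k+1$ faults within five consecutive blocks and $3k+4$ consecutive rounds. Block $j$ is *sound* in period $m\ge1$ if blocks $j-2,\dots,j+2$ contain no burst during periods $m-1$ and $m$. The *patch* of a fault at site $x$ in round $s$ consists of the sites within $\Lambda=6r(k+4)$ of $x$, during rounds $s,\dots,s+k+3$.

**Lemma 3.** *If block $j$ is sound in period $m$, its two ledger entries are updated to the reference heights and it is not overwritten. In every round of that period, its damaged sites and the flagged windows that meet it lie in patches. So does any anchor window that meets it and contains damage or a fault.*

*Proof.* Count only faults in the five blocks. Among any $k+3$ consecutive rounds, at most $k$ contain faults and at most two contain no repair. So at least one is a fault-free round with a repair.

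Once the damage has been removed, Eq. (S1) thus holds until the next such round, which is clean. By Lemma 1(a), damage and flagged windows spread by less than $6r$ sites per round in between, so they stay in patches. We show that this argument applies throughout the period.

*Start of the period.* For $m=1$, the only damage comes from faults in the preparation. Otherwise consider the previous audit. A block that was overwritten is damaged only by faults in the closing step.

A block that was not overwritten had at least $k+1$ flag-free repairs. One of these was fault-free in all five blocks. The two passes together measure every check, so the block was valid at that moment, and R5 removed its damage. Blocks do not interact in step 3, so every later fault-free repair was clean.

Hence all damage in the five blocks at the start of period $m$ comes from faults after the last repair that was fault-free in all five. It obeys the bounds above, whatever happened earlier.

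*Layers and reading.* Let $J$ initially be the five blocks. After each round, remove $6r$ sites from each end of $J$, unless that end is an end of the chain. A gate layer, two passes, and an adoption have total range below $6r$. Lemma 1 and the cleaning argument therefore apply in the new $J$ using only the damage bound in the old $J$. In total, each end moves by at most $6r(T+1)\le\ell/2$.

The final $J$ contains block $j$ and the windows around anchors $j-1,\dots,j+2$. In these windows, the decoded string differs from $g$ at fewer than $r$ sites. By R3, the decoded anchor counters then equal $g$ modulo $M$. By Lemma 2, the readings $\delta$ are the true changes in $g$, and blocks $j-1$, $j$, and $j+1$ pass. Both ledger entries of block $j$ are updated correctly, and R4 does not affect it.

*Testing and closing.* The damage bounds continue to hold inside block $j$. A repair in step 3 raises no flag if it and the preceding repair in step 3 are both fault-free. Each fault excludes at most two of the last $3k+1$ repairs. At least $k+1$ are therefore flag-free, and the block is not overwritten. ∎

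## SIII. THE EFFECTIVE DYNAMICS

Let $B_s$ be the union of the patches active in round $s$ and the blocks that are unsound in the current period. For $s=0$, take only the patches. Enlarge each interval by at most one site at each end so that no gate straddles its boundary. These sets depend only on the fault locations.

### Reduction to conserving faults

Purify all operations, and include the controller and its records in the environment. An anchor's register also counts as environment while the controller supplies its value.

By Lemma 3, on every path a site outside $B_s$ is undamaged at the start and end of round $s$. Besides waiting, it takes part only in fault-free turnstile gates, satisfied checks, and scheduled readings whose values are written back. Satisfied checks act as the identity. On the span of reachable configurations, round $s$ thus consists of ideal operations outside $B_s$ and an isometry $V_s$ on $B_s$ and the environment. Outside $B_s$, the reference changes only by R1.

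We now remove the counters. Put $A_s=B_s\cap B_{s+1}$, with $A_{-1}=\varnothing$ and $A_s=B_s$ for the last round. Before round 0, regard the device as holding the intended initial string. On configurations reachable at the end of round $s$, define

$$
\Gamma_s:\ |\sigma\rangle|\mathrm{env}\rangle\longmapsto|h\rangle\,|\sigma_{A_s},\mathrm{env}\rangle . \tag{S3}
$$

Here $|h\rangle$ is a basis state of the original $N$ qubits, chosen as follows.

- For a site $x\notin A_s$ in block $j$, take its occupation from $\sigma$. Let $h_x$ be the integer congruent to $E_x$ within $2\ell$ of $H_j$. It is unique because $M>4\ell$, and it equals $g_x$ by Lemmas 2 and 3.
- In each interval of $A_s$, take the lexicographically first occupations compatible with the adjacent heights. In an audit round, also require agreement with the ledger. Such a choice exists because $g$ provides one.

The map $\Gamma_s$ is injective on basis states, so it is an isometry. Conjugating round $s$ by $\Gamma_{s-1}$ and $\Gamma_s$ turns the turnstile gates outside $B_s$ into bare gates. It turns the scheduled readings into the measurements in part (i) of the theorem. Their density is at most $2r/(\ell T)\le p/12$.

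The remaining factor, induced by $V_s$, acts only on the occupations in $B_s$ and the environment. This is because $A_{s-1}$ and $A_s$ both lie in $B_s$, and the counters in $B_s\setminus A_{s-1}$ are determined by those occupations and the end heights. The end heights are fixed by sites outside $B_s$, where $h=g$. No gate crosses the boundary, so they do not change.

On local configurations that no path reaches, extend this factor by doing nothing and setting a fresh marker in the environment. The result is an isometry that preserves the end heights, that is, a conserving fault.

After every audit, $h$ equals the ledger at all anchors. The protocol's output is therefore exactly the charge transfer of this effective dynamics, jointly for all anchors and audits.

### Size of the faults

Take $p$ small enough that $(k+2)(2\Lambda+3)\le\ell$. Let $I$ be the interval of $B_s$ containing $x$.

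Suppose first that $I$ meets no unsound block. It is then a union of enlarged patches, each with at most $2\Lambda+3$ sites, from faults in $k+4$ consecutive rounds. There are at most $k$ of them, since a chain of $k+1$ would be a burst. Thus $w\le C$. This case requires a fault within a bounded spacetime distance of $(x,s)$, so it contributes at most $C\eta$ to $\mathbb E\,w^a$.

Otherwise $I$ meets $n\ge1$ blocks, at least one of them unsound. Every block that $I$ covers completely is unsound, because covering it by patches would require a burst. Unsound blocks five apart are witnessed by disjoint bursts. So at least

$$
\nu(n)=\max\{1,\lfloor(n-2)/5\rfloor\}
$$

disjoint bursts are present. The sum of $\eta^{k+1}$ over all possible bursts that make a given block unsound is at most

$$
\beta=CT(C\ell\eta)^{k+1}\le Cp^{k/2}b^{2k+2}.
$$

There are at most $n$ positions for the run of blocks, and at most $n$ choices for the unsound block when only one burst is used. For small $p$, the local stochastic bound shows that this case contributes at most

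$$
\sum_{n\ge1}n^2(n\ell)^a\beta^{\nu(n)}\le C\ell^a\beta\le Cp^{3/2}b^{2k+2}\le Cp,
$$

where we used $k=a+3$. Adding the two cases proves Eq. (5) and completes the proof of the theorem. ∎

### Short times

For $t\le T$, the only scheduled measurement is the final one. Evolve any function of the final height $h_c$ backward under the ideal gates. It involves only charge-conserving operators in the backward light cone of the cut, together with the total charge to the left of that cone.

A conserving fault disjoint from the cone commutes with these operators. The cone contains $O(t^2)$ spacetime points, so some $B_s$ meets it with probability $O(\epsilon t^2)$. This bounds the total variation distance from the noiseless FCS. For $t>T$ the bound is trivial.

## SIV. CHARGE TRANSFER IN RANDOM CIRCUITS

Each gate is used once and is independent of the noise. We may therefore replace it by its Haar average before applying the theorem, for which we take $a=1$. The averaged gate measures the pair and places a lone particle on either site with equal probability.

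In terms of $u=h_{x-1}$ and $v=h_{x+1}-1$, this sets $h_x$ to $\max(u,v)$ or $\min(u,v)+1$ according to a fair coin. We use the standard monotone coupling [21]. Run a noiseless classical copy $h'$ from the same initial string, with the same coins at all gates outside $B_s$. Conditional on the fault locations, let $\Delta_x$ be the expectation of $|h_x-h'_x|$.

Sorting two numbers contracts the $\ell^1$ distance:

$$
|\max(u,v)-\max(u',v')|+|\min(u,v)-\min(u',v')|\le|u-u'|+|v-v'|.
$$

At a gate outside $B_s$, the new $\Delta_x$ is thus at most $(\Delta_{x-1}+\Delta_{x+1})/2$. Scheduled measurements do not change $\Delta$.

Now consider an interval of $B_s$ of length $w$, with left end bond $z$. Both $h_z$ and $h'_z$ are unchanged in this round. For every bond $y$ of the interval, including its ends, $h_y-h'_y$ differs from $h_z-h'_z$ by at most $w$, both before and after the round. So the new $\Delta_x$ at an interior bond is at most the old $\Delta_y$ plus $2w$, for every such $y$.

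Let $P_s$ be the stochastic matrix that averages the two neighbors at each bond carrying a gate, and is the identity elsewhere. We have shown, componentwise,

$$
\Delta(s)\le P_s\Delta(s-1)+2w(\cdot,s).
$$

Iterating and averaging over the fault locations gives $\mathbb E|h_c-h'_c|\le2\epsilon$ times the number of rounds. This proves Eq. (6). ∎

To show sharpness, let the noise replace each black-box gate, independently with probability $p$, by the channel that moves a lone particle to the right. No check is ever violated. The protocol reports the transfer in a process where a lone particle ends on the right with probability $(1+p)/2$.

Start from independent occupations with densities $\alpha$ and $1-\alpha$ on the left and right sites of each first-layer pair, where

$$
\frac{\alpha}{1-\alpha}=\sqrt{\frac{1+p}{1-p}} .
$$

The identity $\tfrac{1+p}{2}\,[\alpha^2+(1-\alpha)^2]=\alpha^2$ shows that each biased gate produces a product state with the two densities exchanged. The next layer therefore sees the same input, and each gate transfers a mean charge $2\alpha-1\ge p/2$.

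In the noiseless process, all bulk densities equal $1/2$ after one layer, so the total mean transfer is at most $(2\alpha-1)/2$. For even $t$ and a cut farther than $t$ from the ends, there are $t/2$ gates at the cut. The two means thus differ by at least $p(t-1)/4$, and this is a lower bound on $W_1$.

## SV. UNKNOWN INITIAL STATES

An arbitrary input can be loaded in $O(1)$ rounds, separately in each block.

1. Prepare each counter in a uniform superposition over $\mathbb Z_M$, and take the block's left end height to be zero.
2. Measure the values $G_x=E_x-E_{x-1}-n_x \bmod M$. They are uniformly random for every input, so the data are not disturbed.
3. Subtract the partial sums of the $G_x$ from the counters. Each counter now holds the charge between the block's left end and its own site.
4. Read the last counter to obtain $q_j$, clipping it to $[0,\ell]$ if necessary. These values define the ledger. Add $H_j$ to the counters of block $j$.
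5. Perform steps 3 and 4 of an audit.

Treat this procedure as period 0. The first part of the proof of Lemma 3 applies to it, so the theorem holds from period 1 onward. The effective initial state is given by Eq. (S3), with the set $A$ taken to be the sites of the next $B_s$ that lie in blocks where loading suffered a fault.

This state is the input with its block charges measured, except in those blocks. Each block is affected with probability $O(\ell\eta)=O(p^{1/2}\log^2(1/p))$. This is a one-time preparation error, which does not grow with $t$. The output is then the two-time measurement statistics of charge transfer, a genuine probability distribution even when the input has no definite particle number.
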